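\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{probs}[thm]{Problems}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vp}{\varepsilon}
\def\Span{\operatorname{span}}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}
\def\ran{\operatorname{ran}}
\allowdisplaybreaks

\begin{document}

\title{Schauder bases of almost integer translates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B15, 42C30, 42C15}

\begin{abstract}
We prove that there are $f\in L_2(\R)$ and $\lambda_n=n+o(1)$, $n\in\Z$, such that the translates $T_{\lambda_n}f$, in their natural order, form a Schauder basis of $L_2(\R)$. The basis constant can be arbitrarily close to $1$, and the same holds in $\R^d$ for every enumeration of $\Z^d$. We also find the exact size of the perturbation: for decreasing $\delta$, there is a basis in some order with $|\lambda_n-n|\le\delta(|n|)$ if and only if $\sum\delta(n)^r=\infty$ for all $r<\infty$. For $p\ne2$, a naturally ordered basis of translates of $L_p(\R)$ with coefficients in $\ell_{\max(p,q)}$ must have density zero. For $2<p<\infty$, every sequence whose gaps tend to infinity carries a basis with such coefficients.
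\end{abstract}

\maketitle

\section{Introduction}

For $\lambda\in\R^d$ we denote by $T_\lambda$ the {\em translation} $T_\lambda f(x)=f(x-\lambda)$. This paper concerns the sequences $(\lambda_n)$ for which some $f$ makes $(T_{\lambda_n}f)$ a Schauder basis of $L_p(\R^d)$. Throughout, $1<p<\infty$ and $\frac1p+\frac1q=1$.

A basis of translates of $L_p(\R)$ has uniformly discrete parameters and is never unconditional. The latter was shown for $p=2$ by Olson and Zalik \cite{OZ}, for $p\le4$ in \cite{OSSZ}, and for $p>4$ by Freeman, Odell, Schlumprecht and Zs\'ak \cite{FOSZ}. Whether a conditional basis exists was asked in \cite{OZ}, and heads the list of problems in \cite{FOSZ}. Freeman, Liehr and Taylor \cite{FLT} recently constructed one for every $2\le p<\infty$. For $p=2$ they obtain parameters whose separations tend to infinity, and for $p>2$ they extract the parameters from an arbitrary unbounded set.

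One would prefer to translate by the integers, but $(T_nf)_{n\in\Z}$ is not a basis of $L_p(\R)$ for any $p$ or any ordering \cite{OSSZ}, and for $p\le 2$ it is not even complete \cite{AO}. Olevskii \cite{O} discovered that completeness in $L_2(\R)$ is possible along every sequence of non-integers $\lambda_n=n+o(1)$. Lev and Tselishchev \cite{LT1,LT2} built Schauder frames of translates with $|\lambda_n|=n+o(1)$ for all $p>(1+\sqrt5)/2$, and for $p>2$ every unbounded sequence carries an unconditional Schauder frame \cite{FOSZ}. A complete system or a Schauder frame can always be enlarged, so in such constructions one may work with a sparse subsequence and ignore the other translates. This is not possible for a basis, where each translate must stay uniformly away from the span of all the others.

In Section~\ref{S2} we prove that $L_2(\R)$ nevertheless has a Schauder basis
$$T_{\lambda_0}f,\ T_{\lambda_1}f,\ T_{\lambda_{-1}}f,\ T_{\lambda_2}f,\ T_{\lambda_{-2}}f,\ \ldots\qquad\text{with }\lambda_n=n+o(1).$$
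The result holds in $\R^d$, for any prescribed enumeration of $\Z^d$, and with basis constant arbitrarily close to $1$. The integer translates of $f$ are orthonormal, and $f$ can be as close as we wish to the indicator of the unit cube. Thus an orthonormal system of infinite codimension becomes a basis of the whole space when its parameters are moved by $o(1)$.

In Section~\ref{S3} we determine how small the perturbation can be. If $\delta$ is nonincreasing, then a basis of $L_2(\R^d)$ with $|\lambda_k-k|\le\delta(|k|)$, $k\in\Z^d$, exists in some order if and only if $\sum_k\delta(|k|)^r=\infty$ for every $r<\infty$. The same condition characterizes Schauder frames. The obstruction to power decay goes back to Kozma and Olevskii \cite{KO2} (see \cite[Section 4]{LT1}). What is new is that it is the only obstruction, even for bases.

In Section~\ref{S4} we show that $p=2$ plays a special role. If $p\neq2$, then a naturally ordered basis of translates of $L_p(\R)$ whose coefficient sequences lie in $\ell_{\max(p,q)}$ has upper uniform density zero. For $1<p<2$ the assumption on the coefficients is automatic when the basis constant is close to $1$, so the main result of Section~\ref{S2} fails in that range. In Section~\ref{S5} we prove that for $p>2$ the conclusion cannot be improved. Every sequence whose gaps tend to infinity carries a basis with coefficients in $\ell_p$, without passing to a subsequence or changing the order. Section~\ref{S6} contains some open problems.

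Several ingredients of the main construction are borrowed. The passage to weighted exponentials, and the use of dilated polynomials which are nearly constant off a small set, follow \cite{O,KO1,LT1}. The matrices of Lemma~\ref{L:matrix} are finite sections of Babenko's conditional basis \cite{B}, and triangular Toeplitz matrices serve a similar purpose in \cite{FLT}. The new device is Lemma~\ref{L:transfer}. Instead of deleting the small set from the spectrum of $f$, we move its pieces by integer vectors. The integer translates do not notice this, while the perturbed translates can be redefined at will on that set.

\section{Bases of almost integer translates}\label{S2}

\begin{thm}\label{T:main}
Let $d\in\N$, $\eta>0$, and let $(k_n)_{n=1}^\infty$ be an enumeration of $\Z^d$. Let $f_0\in L_2(\R^d)$ be real valued with $(T_kf_0)_{k\in\Z^d}$ orthonormal. There exist a real valued $f\in L_2(\R^d)$ and $(\lambda_n)_{n=1}^\infty\subset\R^d$ such that
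\begin{itemize}
\item[i)] $\|f-f_0\|_2<\eta$ and $(T_kf)_{k\in\Z^d}$ is orthonormal,
\item[ii)] $|\lambda_n-k_n|<\eta$ for all $n$, and $|\lambda_n-k_n|\to0$,
\item[iii)] $(T_{\lambda_n}f)_{n=1}^\infty$ is a Schauder basis of $L_2(\R^d)$, over either scalar field, with basis constant at most $1+\eta$.
\end{itemize}
\end{thm}

Put $e_s(x)=\exp(2\pi i\,s\cdot x)$ and $u=(1,0,\ldots,0)\in\Z^d$. We normalize the Fourier transform so that $\widehat{T_sf}=e_s\widehat f$. Let $\cW$ be the set of absolutely continuous probability measures on $\R^d$ whose image in $\R^d/\Z^d$ is Haar measure. Thus $(T_kf)_{k\in\Z^d}$ is orthonormal exactly when $|\widehat f|^2dx\in\cW$. Distances between measures are taken in total variation.

In this section all coefficients are real. The complex valued functions in $L_2(\mu)$ are regarded as a real Hilbert space, $\ell_2$ is the real space $\ell_2(\Z^d)$, and $P_I$ is the coordinate projection onto $I\subset\Z^d$.

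Fix $K>1$ and $\kappa>0$ with $1+\kappa^2<K^2$. A {\em configuration} is a triple $(\mu,\vp,\prec)$, where $\mu\in\cW$ has compact support, $\vp=(\vp_k)_{k\in\Z^d}\subset\R^d$, and $\prec$ is the order given by an enumeration of $\Z^d$, subject to two conditions.
\begin{itemize}
\item[(a)] The set $F=\{k:\vp_k\ne0\}$ is finite, and the numbers $1$ and $\vp_k\cdot u$, $k\in F$, are linearly independent over $\Q$.
\item[(b)] The operator $A:\ell_2\to L_2(\mu)$, $Ac=\sum_kc_ke_{k+\vp_k}$, is bounded below, and there is $K_0<K$ such that $\|AP_Ic\|\le K_0\|Ac\|$ for all $c$ and all finite initial segments $I$ of $\prec$.
\end{itemize}
Note that $A$ is a finite rank perturbation of an isometry. We shall improve a configuration step by step, using two lemmas.

\begin{lem}\label{L:transfer}
Let $(\mu,\vp,\prec)$ be a configuration, $G\subset\Z^d\setminus F$ a finite set, $(\theta_a)_{a\in G}\subset\R^d$, $U\subset\R^d$ a Borel set, and $(\Omega,\Pb)$ a finite probability space. For $a\in G$ let $\xi_a$ be a unimodular Borel function on $\R^d\times\Omega$ with $\xi_a(x,\omega)=e_{a+\theta_a}(x)$ for $x\notin U$. For $k\notin G$ put $\xi_k(x,\omega)=e_{k+\vp_k}(x)$.

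Then for every $\zeta>0$ there are $\vp'$ satisfying {\rm(a)} and a Borel map $\Psi:\R^d\times\Omega\to\R^d$ such that
\begin{itemize}
\item[i)] $\vp'_k=\vp_k$ for $k\notin G$, and $|\vp'_a-\theta_a|<\zeta$ for $a\in G$,
\item[ii)] $\Psi(x,\omega)=x$ for $x\notin U$, and the image $\mu'$ of $\mu\otimes\Pb$ under $\Psi$ is a compactly supported member of $\cW$,
\item[iii)] $\big\|\sum_kc_k(e_{k+\vp_k'}\circ\Psi-\xi_k)\big\|_{L_2(\mu\otimes\Pb)}\le\zeta\|c\|$ for all $c\in\ell_2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\zeta'=\zeta/(1+\#(F\cup G))$. Choose $\vp'$ satisfying (a) and i), with $|e_{\vp'_a}-e_{\theta_a}|<\zeta'$ on $\supp\mu$ for $a\in G$. By Kronecker's theorem the points $(e_{k+\vp'_k}(ju))_{k\in F\cup G}$, $j\in\Z$, are dense in the torus, so finitely many of them form a $\zeta'$-net. Hence for $x\in U$ and $\omega\in\Omega$ we can let $j(x,\omega)$ be the least $j$, in a fixed finite set of integers, for which
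$$|e_{k+\vp_k'}(x+ju)-\xi_k(x,\omega)|<\zeta'\qquad\text{for all }k\in F\cup G.$$
Put $j(x,\omega)=0$ for $x\notin U$, and $\Psi(x,\omega)=x+j(x,\omega)u$. Then $\mu'$ is obtained by splitting $\mu$ into finitely many parts and translating them by integer vectors, which gives ii). Since $e_k\circ\Psi=e_k$ for $k\in\Z^d$, only the indices in $F\cup G$ contribute to iii), each by at most $\zeta'\|c\|$.
\end{proof}

\begin{lem}\label{L:matrix}
For $0<\alpha<\frac14$ and $n\in\N$, let $M$ be the lower triangular $n\times n$ matrix of multiplication by $(1-z)^\alpha$ on the polynomials modulo $z^n$. There are numbers $\gamma(\alpha)$, independent of $n$ and tending to $0$ with $\alpha$, such that the following hold.
\begin{itemize}
\item[i)] $M_{jj}=1$, $|M_{ij}|\le\alpha$ for $i\ne j$, and the entries of $M^{-1}$ lie in $[0,1]$.
\item[ii)] All rows and columns of $M-Id$ and $M^{-1}-Id$ have Euclidean norm at most $\gamma(\alpha)$.
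\item[iii)] $\|MP_jM^{-1}-P_j\|\le\gamma(\alpha)$, where $P_j$ is the projection onto the first $j$ coordinates.
\item[iv)] The Euclidean norm $b_n$ of $(M^{-1})^T(1,\ldots,1)$ satisfies $b_n\sim c_\alpha n^{1/2+\alpha}$ as $n\to\infty$, for some $c_\alpha>0$.
\end{itemize}
\end{lem}

\begin{proof}
The matrix $M^{-1}$ corresponds to $(1-z)^{-\alpha}$, and i) is read off from the binomial series. Both $(1-z)^{\alpha}$ and $(1-z)^{-\alpha}$ tend to $1$ in $H_2$ as $\alpha\to0$, which gives ii). The column sums of $M^{-1}$ are the first $n$ Taylor coefficients of $(1-z)^{-1-\alpha}$. The $r$-th coefficient is asymptotic to $r^\alpha/\Gamma(1+\alpha)$, and iv) follows.

For iii) we use the argument of Helson and Szeg\H{o} \cite{HS}. Let $y$ be a polynomial of degree less than $n$. Write $y=y_1+y_2$, where $(1-z)^{-\alpha}y_1$ is a polynomial of degree less than $j$ and $(1-z)^{-\alpha}y_2\in z^jH_2$. Then $MP_jM^{-1}y$ equals $y_1$ modulo $z^n$. On the circle, $(1-z)^{2\alpha}=|1-z|^{2\alpha}e^{i\vartheta}$ with $|\vartheta|\le\pi\alpha$. So $y_2\overline{y_1}e^{i\vartheta}$ belongs to $zH_2$ and has mean zero. Therefore
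$$\Big|\int y_2\overline{y_1}\Big|=\Big|\int y_2\overline{y_1}\big(1-\cos(\pi\alpha)e^{i\vartheta}\big)\Big|\le\sin(\pi\alpha)\|y_1\|\,\|y_2\|,$$
whence $\cos(\pi\alpha)\|y_1\|\le\|y\|$. As $M$ is lower triangular, $MP_jM^{-1}$ has the block form $\big(\begin{smallmatrix}Id&0\\X&0\end{smallmatrix}\big)$, and its norm is $(1+\|X\|^2)^{1/2}$. Thus $\|X\|\le\tan(\pi\alpha)$.
\end{proof}

The next proposition is the inductive step. The function $\delta$ will be constant in the proof of Theorem~\ref{T:main}. The general case is needed in Section~\ref{S3}.

\begin{prop}\label{P:step}
Let $\delta:[0,\infty)\to(0,\infty)$ be nonincreasing with
\begin{equation}\label{E:slow}
\limsup_{R\to\infty}R^{b}\delta(R)=\infty\qquad\text{for every }b>0.
\end{equation}
Let $(\mu,\vp,\prec)$ be a configuration with operator $A$, let $I_0$ be a finite initial segment, $s\in\R^d$ and $\eta>0$. There are a configuration $(\mu',\vp',\prec')$, with operator $A'$, and a $\Z^d$-periodic Borel set $U$ such that
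\begin{itemize}
\item[i)] $\prec'$ begins with $I_0$ in its old order, and $\prec'$ equals $\prec$ if $\delta$ is constant,
\item[ii)] if $\vp'_k\ne\vp_k$, then $k\notin I_0$ and $|\vp'_k|\le\delta(|k|)$,
\item[iii)] $\mu(U)<\eta$ and $\mu'\ge\one_{U^c}\mu$,
\item[iv)] $\dist(e_s,\ran A')\le(1+\kappa^2)^{-1/2}\dist(e_s,\ran A)+\eta$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $D=\dist(e_s,\ran A)>0$. Write $e_s=Ac_0+Dh$, where $h$ is a unit vector orthogonal to $\ran A$. Choose $K_1>1$ with $K_1(1+\kappa^2)^{1/2}<K$. We are free to enlarge $I_0$, and we let it contain $F$. For every set $I\supset I_0$,
$$\big|\langle AP_Ic,AP_{I^c}c\rangle\big|=\big|\langle AP_Fc,AP_{I^c}c\rangle\big|\le\|P_{I_0^c}A^*AP_F\|\,\|c\|^2 .$$
The last operator norm tends to $0$ as $I_0$ increases. Since $A$ is bounded below and is isometric on sequences supported off $F$, we can arrange that
\begin{equation}\label{E:far}
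\|AP_Ic\|^2+\|P_{I^c}c\|^2\le K_1^2\|Ac\|^2\quad\text{for all }I\supset I_0,\qquad \kappa\|P_{I_0^c}c_0\|<\eta/2.
\end{equation}

For a unit vector $v\in\ell_2$ supported off $I_0$, consider the operator
$$Bc=Ac-\kappa\langle c,v\rangle h .$$
We have $\|Bc\|^2=\|Ac\|^2+\kappa^2\langle c,v\rangle^2$. Put $K_2=\max(K_0,K_1(1+\kappa^2)^{1/2})<K$. By (b) and \eqref{E:far},
\begin{equation}\label{E:B1}
\|BP_Ic\|\le K_2\|Bc\|
\end{equation}
whenever $I$ is an initial segment of $I_0$ or contains $I_0$. Moreover, the vector $c_1=c_0-D\kappa(1+\kappa^2)^{-1}v$ satisfies
\begin{equation}\label{E:B2}
\|e_s-Bc_1\|=\Big\|\kappa\langle c_0,v\rangle h+D\,\frac{h+\kappa Av}{1+\kappa^2}\Big\|\le\frac\eta2+\frac{D}{(1+\kappa^2)^{1/2}} .
\end{equation}

\medskip
\noindent{\bf Claim.} For every $0<\zeta<\eta$ there are $\mu',\vp',U,\Psi$ as in Lemma~\ref{L:transfer} and an order $\prec'$, satisfying i)--iii) of the proposition and $\mu(U)<\zeta$, and there are a vector $v$ as above and an invertible operator $\bM$ on $\ell_2$, such that
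\begin{equation}\label{E:claim}
\|JA'\bM^{-1}-B\|<\zeta\qquad\text{and}\qquad\|\bM P_I\bM^{-1}-P_I\|<\zeta
\end{equation}
for all initial segments $I$ of $\prec'$. Here $Jg=g\circ\Psi$ is the natural isometry of $L_2(\mu')$ into $L_2(\mu\otimes\Pb)\supset L_2(\mu)$.
\medskip

The claim implies the proposition. Indeed, $B$ is bounded above and below, and $c_1$ is bounded, independently of $v$ and $\zeta$. So for small $\zeta$ the operator $A'$ is bounded below, and \eqref{E:B1} and \eqref{E:claim} give
$$\|A'P_Ic\|=\|JA'\bM^{-1}(\bM P_I\bM^{-1})\bM c\|\le(K_2+O(\zeta))\|B\bM c\|\le(K_2+O(\zeta))\|A'c\|.$$
Thus (b) holds. Since $\|Je_s-e_s\|\le2\zeta^{1/2}$, we also have $\|e_s-A'\bM^{-1}c_1\|\le\|e_s-Bc_1\|+O(\zeta^{1/2})$, and iv) follows from \eqref{E:B2}.

We prove the claim in four steps. The construction depends on a parameter $t\to0^+$, and implied constants are independent of $t$.

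\medskip
\noindent{\em Step 1: the parameters.}
The vector $h$ is a limit of real linear combinations of exponentials. For $\lambda\in\R^d$ and $m\in\N$, the function
$$\sum_{j=0}^m\frac1{j!}\Big(\frac{e_{t\lambda}-1}{t}\Big)^j$$
converges, uniformly on $\supp\mu$ as $t\to0$, to the $m$-th Taylor polynomial of $e_\lambda$. Hence there are fixed $L,m\in\N$ and, for all small $t$, functions $h_t=\sum_{l=1}^L\beta_le_{\theta_l}$ with $\beta=(\beta_l)\in\R^L$ such that
\begin{equation}\label{E:ht}
\|h-h_t\|<\min\Big(\frac12,\frac\zeta{2\kappa}\Big),\quad\sup_{\supp\mu}|h_t|\lesssim1,\quad|\theta_l|\lesssim t,\quad1\lesssim|\beta|\lesssim t^{-m}.
\end{equation}
The lower bound for the Euclidean norm $|\beta|$ holds because $\|h_t\|>\frac12$.

Let $\Phi$ be the Fourier transform of a smooth even probability density supported in $[-1,1]$. For small $\rho>0$ put $N=\lfloor\rho^{-2}\rfloor$ and
$$\Theta(y)=\sum_{0<|r|\le N}\Phi(r\rho)e^{2\pi iry}.$$
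By Poisson summation, the same sum over all $r\in\Z$ vanishes when $\dist(y,\Z)>\rho$. As $\Phi(0)=1$ and $\Phi$ decays rapidly,
\begin{equation}\label{E:spike}
\Theta(y)=-1+O(\rho^3)\qquad\text{if }\dist(y,\Z)>\rho .
\end{equation}
Choose $\tau>0$ so that the numbers $\sigma(r,l)=\tau\beta_l\Phi(r\rho)$, for $0<|r|\le N$ and $l\le L$, form a unit vector. Both $\sum|\Phi(r\rho)|$ and $\sum\Phi(r\rho)^2$ are of order $1/\rho$. Thus $\tau\asymp\rho^{1/2}/|\beta|$ and
\begin{equation}\label{E:flat}
\|\sigma\|_\infty\|\sigma\|_1\le C_1,
\end{equation}
where $C_1$ depends only on $L$ and $\Phi$.

Fix $\alpha$ so small that $\alpha C_1\le1$ and that $\gamma=\gamma(\alpha)$ satisfies $3\gamma+\gamma^2<\zeta$. Set $\rho=t^{(m+1)/\alpha}$. Let $n$ be the least integer with $\tau b_n\ge\kappa$, and let $M$ be the matrix of Lemma~\ref{L:matrix}. Then $n\asymp\tau^{-2/(1+2\alpha)}$, and as $t\to0$,
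\begin{equation}\label{E:par}
\tau b_n\to\kappa,\qquad n\tau^2\lesssim n\rho\lesssim\big(t^{-2m}\rho^{2\alpha}\big)^{1/(1+2\alpha)}\to0 .
\end{equation}

\medskip
\noindent{\em Step 2: the indices to be perturbed.}
We choose integers $\nu_{jl}>\max_{k\in I_0}|k|$, for $j\le n$ and $l\le L$, one at a time in lexicographic order, so that
\begin{itemize}
\item[$(*)$] no nontrivial combination of at most three of the $\nu_{jl}$, with integer coefficients in $[-2N,2N]$, is zero.
\end{itemize}
The points $r\nu_{jl}u$, $0<|r|\le N$, are then distinct. Put
$$G_j=\{r\nu_{jl}u:0<|r|\le N,\ l\le L\},\qquad G=G_1\cup\dots\cup G_n .$$
For $a=r\nu_{jl}u$ let $\theta_a=\theta_l$ and $\sigma_j(a)=\sigma(r,l)$. So $\sigma_j$ is a unit vector supported on $G_j$, and $\sigma_j(-a)=\sigma_j(a)$.

If $\delta$ is constant, we let the $\nu_{jl}$ grow so fast that $G_1\prec\dots\prec G_n$, and we keep the order. Otherwise we always take the least admissible integer. Condition $(*)$ excludes at most $(nL)^2(4N+1)^3$ values at each choice. Hence $|a|\le t^{-Q}$ on $G$ for small $t$, with $Q>0$ independent of $t$. In this case $\prec'$ lists $I_0$, then $G_1,\ldots,G_n$, and then the remaining points. By \eqref{E:slow} we can let $t\to0$ along a sequence on which $\delta(t^{-Q})/t\to\infty$. In both cases we eventually have
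\begin{equation}\label{E:size}
|\theta_a|<\delta(|a|)\qquad\text{for all }a\in G .
\end{equation}

Let $\Sigma=\Span\{\sigma_j\}_{j\le n}$. Define $\bM\sigma_j=\sum_iM_{ij}\sigma_i$, and let $\bM$ be the identity on $\Sigma^\perp$. Let $v\in\Sigma$ be the unit vector with coordinates $b_n^{-1}(M^{-1})^T(1,\ldots,1)$.

An initial segment $I$ of $\prec'$ splits at most one of the sets $G_j$. Write $P_I=P+P'$, where $P'$ is the projection onto the part of $I$ in that set, or $P'=0$ if there is none. The orthogonal projection $P$ acts on $\Sigma$ as one of the $P_j$, so $\|\bM P\bM^{-1}-P\|\le\gamma$. By Lemma~\ref{L:matrix} ii), both $(\bM-Id)P'$ and $P'(\bM^{-1}-Id)$ have norm at most $\gamma$. Hence $\|\bM P'\bM^{-1}-P'\|\le2\gamma+\gamma^2$. This proves the second inequality in \eqref{E:claim}.

\medskip
\noindent{\em Step 3: correction on a small set.}
Let
$$U_j=\{x:\dist(\nu_{jl}x_1,\Z)\le\rho\text{ for some }l\le L\}\setminus\bigcup_{i<j}U_i,\qquad U=\bigcup_{j\le n}U_j .$$
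Since $\mu\in\cW$, we have $\mu(U)\le2Ln\rho\to0$. Let $A_1$ be obtained from $A$ by replacing $e_a$ with $e_{a+\theta_a}$ for $a\in G$. Grouping the indices according to $l$, we get
$$\|A_1-A\|\le\sum_{l=1}^L\sup_{\supp\mu}|e_{\theta_l}-1|\lesssim t .$$
Put $\psi_i=\one_{U_i}A_1\sigma_i$, and for $a\in G_j$ put
$$g_a=\sigma_j(a)\sum_{i\ne j}M_{ij}\psi_i .$$
The $\psi_i$ are disjointly supported and bounded by $\|\sigma\|_1$, so $|g_a|\le\alpha C_1\le1$ by \eqref{E:flat}. Every point of the unit disc is the midpoint of a chord. So there are Borel functions $\tilde g_a=\tilde g_{-a}$ with $|\tilde g_a|\le1$ and $|g_a\pm\tilde g_a|=1$.

Let $\Omega$ be the set of $\omega:G\to\{-1,1\}$ with $\omega(-a)=-\omega(a)$, with the uniform probability. For $a\in G_j$ define the unimodular function
$$\xi_a(x,\omega)=\begin{cases}g_a(x)+\omega(a)\tilde g_a(x)&\text{if }x\in U\setminus U_j,\\ e_{a+\theta_a}(x)&\text{otherwise.}\end{cases}$$
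Let $\xi_k=e_{k+\vp_k}$ for $k\notin G$, and $\Xi c=\sum_kc_k\xi_k$. Writing $c^j=P_{G_j}c$, we have
\begin{equation}\label{E:Xi}
\Xi c=A_1c-Ec+E'c+\sum_j\langle c,\sigma_j\rangle\sum_{i\ne j}M_{ij}\psi_i,
\end{equation}
where
$$Ec=\sum_j\one_{U\setminus U_j}A_1c^j,\qquad E'c=\sum_j\one_{U\setminus U_j}\sum_{a\in G_j}c_a\omega(a)\tilde g_a .$$

\medskip
\noindent{\em Step 4: the estimates.}
In $E'c$ each pair $\{a,-a\}$ has the coefficient $c_a-c_{-a}$, and different pairs carry independent signs. Thus $E'$ vanishes on $\Sigma$, and $\|E'\|^2\le2\mu(U)\to0$.

Next we show that $\|E\|\to0$. Since $Ec=\one_UA_1P_Gc-\sum_j\one_{U_j}A_1c^j$ and the $U_j$ are disjoint, replacing $A_1$ by $A$ changes $E$ by at most $2\|A_1-A\|$ in norm. After this replacement, $Ec$ equals $\sum_{j\ne i}Ac^j$ on $U_i$. A multiple of a Fej\'er kernel gives a trigonometric polynomial $H\ge0$, of degree at most $1/\rho$ and with mean $\widehat H(0)\lesssim\rho$, such that $H\ge1$ on $[-\rho,\rho]$. By $(*)$ and the orthonormality of $(e_k)_{k\in\Z^d}$,
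$$\int_{U_i}\Big|\sum_{j\ne i}Ac^j\Big|^2d\mu\le\sum_{l=1}^L\int H(\nu_{il}x_1)\Big|\sum_{j\ne i}Ac^j\Big|^2d\mu=L\widehat H(0)\sum_{j\ne i}\|c^j\|^2 .$$
Summing over $i$ yields $\|E\|\lesssim t+(n\rho)^{1/2}\to0$.

On $\Sigma^\perp$ we have $\bM=Id$ and $B=A$. So by \eqref{E:Xi}, the restriction of $\Xi\bM^{-1}-B$ to $\Sigma^\perp$ tends to $0$ in norm.

Now let $c=\sum_iy_i\sigma_i$ with $|y|=1$. On $U$ we have exactly $\Xi\sigma_j=\sum_iM_{ij}\psi_i$. Off $U$, by \eqref{E:spike},
\begin{equation}\label{E:tail}
\Xi\sigma_j=A_1\sigma_j=\tau\sum_{l=1}^L\beta_le_{\theta_l}\Theta(\nu_{jl}x_1)=-\tau h_t+O(\rho^3).
\end{equation}
Since $\sum_j(M^{-1}y)_j=b_n\langle c,v\rangle$ and $\sum_j|(M^{-1}y)_j|\le n^2$, it follows that
$$\Xi\bM^{-1}c=\sum_iy_i\psi_i-\tau b_n\langle c,v\rangle\one_{U^c}h_t+O(n^2\rho^3).$$
Here $\sum_iy_i\psi_i=A_1c-Ec-\one_{U^c}A_1c$, and $\|\one_{U^c}A_1c\|\lesssim n^{1/2}(\tau+\rho^3)$ by \eqref{E:tail}. Using \eqref{E:ht} and \eqref{E:par} we conclude that, uniformly in $y$,
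$$\Xi\bM^{-1}c=Ac-\kappa\langle c,v\rangle h_t+o(1).$$
Altogether $\|\Xi\bM^{-1}-B\|\le\zeta/2+o(1)$.

Fix $t$ for which this norm and $\mu(U)$ are less than $\zeta$ and \eqref{E:size} holds. Lemma~\ref{L:transfer} provides $\vp'$, $\Psi$ and $\mu'\ge\one_{U^c}\mu$ for which $\|JA'-\Xi\|$ and $|\vp_a'-\theta_a|$, $a\in G$, are as small as we please. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $K=1+\eta$ and $0<\eta_0<\min(1,\eta,\eta^2)/5$. By moving the part of $|\widehat{f_0}|^2dx$ outside a large cube into $[0,1)^d$ with integer translations, we obtain a compactly supported $\mu_0\in\cW$ within $\eta_0$ of $|\widehat{f_0}|^2dx$. Together with $\vp=0$ and the given order, it forms a configuration. Let $(s_j)$ list each point of $\Q^d$ infinitely often.

We construct configurations $(\mu_j,\vp^j,\prec_j)$ recursively. Write $D_j(s)$ for the distance in $L_2(\mu_j)$ from $e_s$ to the range of the $j$-th operator. Given the configuration with index $j-1$, choose for each $s\in\{s_1,\ldots,s_j\}$ a finite combination $g_{j,s}$ of its exponentials such that
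\begin{equation}\label{E:freeze}
\|e_s-g_{j,s}\|_{L_2(\nu)}<D_{j-1}(s)+2^{-j}
\end{equation}
for $\nu=\mu_{j-1}$. Take $0<\eta_j\le\eta_{j-1}/2$ so small that \eqref{E:freeze} holds for all probability measures $\nu$ within $8\eta_j$ of $\mu_{j-1}$. Let $I_j$ be a finite initial segment containing the previously chosen segments, all $k$ with $|k|\le j$, and all indices used in the $g_{j,s}$.

Let $\pi_j\in\cW$ be normalized Lebesgue measure on $[-j,j]^d$, and replace $\mu_{j-1}$ by $(1-t_j)\mu_{j-1}+t_j\pi_j$ with $0<t_j<\eta_j$. This changes $\|Ac\|^2$ by $O(t_j)\|c\|^2$, so for small $t_j$ we still have a configuration. Apply Proposition~\ref{P:step} to it with $I_j$, $s_j$, $\eta_j$ and $\delta\equiv\eta_j$. We obtain $(\mu_j,\vp^j,\prec_j)$ and a periodic set $U^{(j)}$.

Since $\|\mu_j-\mu_{j-1}\|\le4\eta_j$, the measures converge to some $\mu=w\,dx\in\cW$. Moreover \eqref{E:freeze} holds for $\mu$ and for every measure constructed after $\mu_{j-1}$. The perturbations and the order never change on $I_j$ from step $j$ on, so they converge as well. The limit $\vp$ satisfies $|\vp_k|<\eta$ and $\vp_k\to0$, because step $j$ alters only finitely many terms and gives them size at most $\eta_j$. Put $\lambda_n=k_n+\vp_{k_n}$. Passing to the limit in (b) for finitely supported $c$, we see that $(e_{\lambda_n})$ is basic in $L_2(\mu)$ with constant at most $K$.

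Let $s\in\Q^d$. By \eqref{E:freeze}, $D_j(s)\le D_{j-1}(s)+2^{-j}$ for all large $j$, so $D_j(s)$ converges. Whenever $s_j=s$ we have
$$D_j(s)\le(1+\kappa^2)^{-1/2}\big(D_{j-1}(s)+2^{-j}\big)+\eta_j ,$$
so the limit is $0$. By \eqref{E:freeze} again, $e_s$ lies in the closed span of $(e_{\lambda_n})$ in $L_2(\mu)$.

Next, $w>0$ almost everywhere. Indeed, $U^{(j)}$ has measure less than $\eta_j$ in $\R^d/\Z^d$, so almost every $x$ lies in only finitely many $U^{(j)}$. Off $U^{(j)}$, the density of $\mu_j$ is positive on $[-j,j]^d$ and is at least $1-\eta_j$ times that of $\mu_{j-1}$. As $\prod(1-\eta_j)>0$, our assertion follows.

A real combination of exponentials has even modulus. So replacing $w$ by $\frac12(w(x)+w(-x))$ preserves all of the above properties. As $|\widehat{f_0}|$ is even, we still have $\|w-|\widehat{f_0}|^2\|_1\le5\eta_0$. Define $f$ by $\widehat f=w^{1/2}\widehat{f_0}/|\widehat{f_0}|$, reading the quotient as $1$ where $\widehat{f_0}=0$. Then $f$ is real valued, its integer translates are orthonormal, and $\|f-f_0\|_2^2\le5\eta_0<\eta^2$.

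By Plancherel's theorem, $(T_{\lambda_n}f)$ is basic with constant at most $K$, and its closed span contains all translates of $f$. Since $\widehat f\ne0$ almost everywhere, this span is the whole real space $L_2(\R^d)$. The complex case follows by taking real and imaginary parts.
\end{proof}

\section{The size of the perturbation}\label{S3}

Olevskii's completeness theorem \cite{O} allows nonzero perturbations which decay arbitrarily fast. For series expansions there is a threshold, and Proposition~\ref{P:step} reaches it. Recall that $(x_n,g_n^*)\subset X\times X^*$ is a {\em Schauder frame} for $X$ if $x=\sum_ng_n^*(x)x_n$ for all $x\in X$.

\begin{thm}\label{T:rate}
Let $d\in\N$ and let $\delta:[0,\infty)\to(0,\infty)$ be nonincreasing. The following are equivalent.
\begin{itemize}
\item[i)] There are $f\in L_2(\R^d)$ and $(\lambda_k)_{k\in\Z^d}$ with $|\lambda_k-k|\le\delta(|k|)$ such that $(T_{\lambda_k}f)$, in some order, is a Schauder basis of $L_2(\R^d)$.
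\item[ii)] There are $f\in L_2(\R^d)$, $(\lambda_k)_{k\in\Z^d}$ with $|\lambda_k-k|\le\delta(|k|)$, and functionals $g_k^*$ such that $(T_{\lambda_k}f,g_k^*)$, in some order, is a Schauder frame for $L_2(\R^d)$.
\item[iii)] $\sum_{k\in\Z^d}\delta(|k|)^r=\infty$ for every $1\le r<\infty$.
\end{itemize}
\end{thm}

\begin{proof}
Condition iii) implies \eqref{E:slow}. Repeat the proof of Theorem~\ref{T:main}, using this $\delta$ in every application of Proposition~\ref{P:step}. The orders $\prec_j$ stabilize on the initial segments $I_j$, which exhaust $\Z^d$, and we let $(k_n)$ be the limiting enumeration. This gives i). Clearly i) implies ii).

For the remaining implication we use finite differences; compare \cite[Section 4.1]{KO2}. We may take complex scalars. Assume ii), and suppose that $\sum_k\delta(|k|)^m<\infty$ for some $m\in\N$. By completeness $\widehat f\ne0$ almost everywhere. Since all translates have the same norm, $\sup_k\|g_k^*\|<\infty$ by the uniform boundedness principle.

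Choose $E\subset[0,1)^d$ of positive measure on which the functions $|\widehat f(x+ju)|$, $0\le j\le m$, are bounded above and away from zero. Define a bounded operator $S:L_2(\R^d)\to L_2(E)$ by
$$Sg(x)=\sum_{j=0}^m(-1)^j\binom mj\frac{\widehat g(x+ju)}{\widehat f(x+ju)} .$$
Then $ST_{\lambda_k}f=(1-e^{2\pi i\lambda_k\cdot u})^me_{\lambda_k}$, which has norm at most $(2\pi\delta(|k|))^m$. As $Sg=\sum_kg_k^*(g)ST_{\lambda_k}f$, the operator $S$ is compact. But $Sg=\widehat g/\widehat f$ whenever $\widehat g$ vanishes off $E$, so $S$ is onto $L_2(E)$. This is a contradiction.
\end{proof}

\section{Density of bases of translates for $p\ne2$}\label{S4}

We say that $(\lambda_n)_{n=1}^\infty\subset\R$ is {\em naturally ordered} if there is a constant $C$ with $|\lambda_m|\le|\lambda_n|+C$ whenever $m\le n$. This includes all bounded perturbations of $0,1,-1,2,-2,\ldots$. The {\em upper uniform density} of the sequence is
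$$\limsup_{R\to\infty}\ \sup_{x\in\R}\frac{\#\{n:\lambda_n\in[x,x+R]\}}{R}.$$

\begin{thm}\label{T:density}
Let $1<p<\infty$, $p\ne2$. Suppose that $(\lambda_n)$ is naturally ordered, that $(T_{\lambda_n}f)$ is a Schauder basis of $L_p(\R)$, and that the coefficient sequence of every vector belongs to $\ell_{\max(p,q)}$. Then $(\lambda_n)$ has upper uniform density zero.
\end{thm}

The assumption $p\neq 2$ enters through a theorem of Lebedev and Olevskii.

\begin{prop}\label{P:LO}\cite{LO}.
Let $1<p<\infty$, $p\ne2$. If the indicator of a measurable set $E\subset\R$ is a Fourier multiplier of $L_p(\R)$, then $E$ differs from an open set by a null set.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{T:density}]
We use complex scalars and the pairing $\langle x,y\rangle=\int xy$. Let $r=\min(p,q)$ and let $(g_n)\subset L_q(\R)$ be the biorthogonal functionals. By the closed graph theorem, $x\mapsto(\langle x,g_n\rangle)$ is bounded from $L_p(\R)$ into $\ell_{\max(p,q)}$. Recall that $(\lambda_n)$ is uniformly discrete \cite{OSSZ}.

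Suppose the density is positive. Then there are $c>0$ and intervals $J_k\subset(0,\infty)$ with $|J_k|\to\infty$ such that, for $B_k=J_k\cup(-J_k)$ and $N_k=\{n:\lambda_n\in B_k\}$,
$$c|B_k|\le\#N_k\lesssim|B_k| .$$
Since the order is natural, $N_k$ differs from an interval of integers by a bounded number of indices. So the projections $P_kx=\sum_{n\in N_k}\langle x,g_n\rangle T_{\lambda_n}f$ are uniformly bounded.

Fix a free ultrafilter $\mathcal U$ on $\N$. For a bounded operator $V$ on $L_p(\R)$ let
$$M_V=\lim_{k,\,\mathcal U}\frac1{|B_k|}\int_{B_k}T_{-s}P_kVT_s\,ds$$
in the weak operator topology. This operator commutes with translations. It is therefore a Fourier multiplier, with a bounded symbol $m_V$, and it acts boundedly on $L_q(\R)$ too. When $V=Id$ we write $M$ and $m$.

We first show that there is $G_V\in L_q(\R)$ such that
\begin{equation}\label{E:kernel}
M_Va=a*G_V*f\qquad\text{for all Schwartz functions }a .
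\end{equation}
Put $G_n(y)=(V^*g_n)(\lambda_n-y)$. For Schwartz functions $a$ and $b$,
$$\langle T_{-s}P_kVT_sa,b\rangle=\sum_{n\in N_k}(a*G_n)(\lambda_n-s)\,\langle T_{\lambda_n-s}f,b\rangle .$$
The functions $a*G_n$ are bounded in $L_q$, and $t\mapsto\langle T_tf,b\rangle$ is in $L_p$. So the $n$-th term has bounded $L_1$-norm in $s$, and its $L_1$-norm over $|s-\lambda_n|>R$ tends to $0$ as $R\to\infty$, uniformly in $n$. Only $O(R+1)$ of the $\lambda_n$ lie within $R$ of the boundary of $B_k$. Hence we may integrate over $\R$ instead of $B_k$ without changing the limit. This gives \eqref{E:kernel}, with $G_V$ the weak limit of $|B_k|^{-1}\sum_{n\in N_k}G_n$ along $\mathcal U$.

\medskip
\noindent{\bf Claim.} $(1-m)m_V=0$ almost everywhere, for every $V$.
\medskip

Let $a$ be a Schwartz function, $G=a*G_V\in L_q$ and $\varphi=f*G=M_Va$. Both $\varphi$ and $\varphi'=M_Va'$ belong to $L_r$, so $\sum_{j\in\Z}\sup_{[j,j+1]}|\varphi|^r<\infty$. For fixed $y\in\R$, the basis expansion of $T_sf$ gives
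$$\big((f-T_{-s}P_kT_sf)*G\big)(y)=\sum_{n\notin N_k}\langle T_sf,g_n\rangle\,\varphi(y+s-\lambda_n).$$
By H\"older's inequality and the assumption on the coefficients, this is at most a constant times $(\sum_{n\notin N_k}|\varphi(y+s-\lambda_n)|^r)^{1/r}$ in modulus. The last quantity is uniformly bounded, and tends to $0$ as $\dist(s,B_k^c)\to\infty$. Averaging over $s\in B_k$ we obtain $\varphi=(Mf)*G$.

It remains to see that $(Mf)*G=M\varphi$. Let $(F_j)$ be the Fej\'er approximate identity on $\R$, and put $M_j=\int F_j(\xi)\,e_\xi Me_{-\xi}\,d\xi$, where $e_\xi$ acts by multiplication. Then $M_j\to M$ strongly on $L_p$ and on $L_q$. By \eqref{E:kernel}, $M_j$ is convolution with the continuous compactly supported function $(G_{Id}*f)\widehat{F_j}$. So $(M_jf)*G=M_j\varphi$. Letting $j\to\infty$ we get $\varphi=M\varphi$, that is, $m_V\widehat a=m\,m_V\widehat a$. This proves the claim.

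Taking $V=Id$, we see that $1-m$ is the indicator of a set. This set is not null, since $M$ is convolution with a bounded function and so is not the identity. By Proposition~\ref{P:LO}, $m=0$ almost everywhere on some open interval $J$. By the claim, the same is true of every $m_V$. Let $b\neq0$ be a Schwartz function with $\widehat b$ supported in $-J$. Then
\begin{equation}\label{E:zero}
\langle M_Va,b\rangle=0\qquad\text{for all $V$ and all Schwartz functions }a.
\end{equation}
The translates of $f$ are complete, so after translating and scaling $b$ we may assume that $\langle f,b\rangle=1$.

Choose $\rho>0$ with $|\langle T_tf,b\rangle-1|<\frac14$ for $|t|\le\rho$. Choose a compactly supported $f_0$ with $\sup_k\|P_k\|\,\|f-f_0\|_p\|b\|_q<\frac14$, and a smooth nonzero $a\ge0$ supported in $[0,\rho]$. By uniform discreteness,
$$Vx=\sum_n\langle x,T_{\lambda_n}a\rangle T_{\lambda_n}f_0$$
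defines a bounded operator on $L_p(\R)$. The function $\omega(t)=\langle T_ta,a\rangle$ is nonnegative and supported in $[-\rho,\rho]$, and
$$\langle T_{-s}P_kVT_sa,b\rangle=\sum_n\omega(s-\lambda_n)\,\langle P_kT_{\lambda_n}f_0,T_sb\rangle .$$
If $n\in N_k$ and $|s-\lambda_n|\le\rho$, the last factor has real part at least $\frac12$, because $P_k$ fixes $T_{\lambda_n}f$. The $\lambda_n$ within $\rho$ of the boundary of $B_k$ contribute $O(1)$ to the integral over $B_k$. Thus $\operatorname{Re}\langle M_Va,b\rangle\ge\frac c2\int\omega>0$, which contradicts \eqref{E:zero}.
\end{proof}

\begin{cor}\label{C:small}
For each $1<p<2$ there is $K_p>1$ such that every naturally ordered Schauder basis of translates of $L_p(\R)$ with basis constant at most $K_p$ has upper uniform density zero.
\end{cor}

\begin{proof}
We check the assumption on the coefficients by the argument of Gurari\u{\i} and James (see \cite{J}). In $L_p$, $1<p<2$, one has $2\|x\|^2+2(p-1)\|y\|^2\le\|x+y\|^2+\|x-y\|^2$ \cite{BCL}. Let $x_1,\ldots,x_N$ be successive blocks of a basis with constant $K$, and let $s_i=x_1+\dots+x_i$. Taking $x=s_{i-1}+x_i/2$ and $y=x_i/2$, and using $\|x\|\ge\|s_{i-1}\|/K$, we get
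$$\tfrac{p-1}2\|x_i\|^2\le\|s_i\|^2-\|s_{i-1}\|^2+2(K^2-1)\|s_N\|^2 .$$
Fix $2<r<q$. Choose $N\ge2$ with $4/((p-1)N)\le N^{-2/r}$, and $K_p>1$ with $2N(K_p^2-1)\le1$. If $K\le K_p$, summing over $i$ gives $\min_i\|x_i\|\le N^{-1/r}\|s_N\|$.

Suppose that $x$ has $N^j$ coefficients of modulus at least $t$. Split $x$ into $N$ successive blocks which share these coefficients equally, keep the block of least norm, and repeat. After $j$ steps we find that $t\|f\|_p\le2KN^{-j/r}\|x\|$. So the coefficient sequence lies in weak $\ell_r$, and hence in $\ell_q$.
\end{proof}

\section{Bases of prescribed translates}\label{S5}

For $p>2$, it is shown in \cite{FLT} that every unbounded subset of $\R$ contains the parameters of a basis. We now show that a sequence with growing gaps can be used in its entirety. In particular, the density in Theorem~\ref{T:density} can tend to zero arbitrarily slowly. The generator is built from sums of backward translates, as in \cite[Theorem 3.2]{FOSZ}.

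\begin{thm}\label{T:sparse}
Let $2<p<\infty$, and let $(\lambda_n)_{n=1}^\infty$ be distinct points of $\R^d$ with $\inf_{m\ne n}|\lambda_m-\lambda_n|\to\infty$ as $n\to\infty$. There exists $f\in L_p(\R^d)$ such that $(T_{\lambda_n}f)_{n=1}^\infty$ is a Schauder basis of $L_p(\R^d)$ whose coefficient sequences belong to $\ell_p$.
\end{thm}

\begin{proof}
Let $f_0$ be the normalized indicator of a cube so small that the functions $v_n=T_{\lambda_n}f_0$ are disjointly supported. Their closed span $Y$ is isometric to $\ell_p$ and is the range of a contractive averaging projection. The kernel $Z$ is an $\ell_p$-sum of copies of $L_p[0,1]$ and of its mean zero subspace. Haar systems in the summands give a normalized unconditional basis $(z_j)$ of $Z$ consisting of functions with bounded support. Since $L_p$ has cotype $p$, there is $C_0\ge1$ with $\|b\|_p\le C_0\|\sum b_jz_j\|$. Put $\kappa=6C_0$.

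Consider any successive finite sets $A_1<A_2<\cdots$ in $\N$, and let $N_k=\#A_k\ge1$. Define
$$\sigma_k=N_k^{-1/p}\sum_{n\in A_k}v_n,\qquad t_{2j-1}=z_j,\qquad t_{2j}=\sigma_j .$$
Put $y_n=v_n+\kappa N_k^{-1/q}t_k$ for $n\in A_k$, and $y_n=v_n$ if $n$ lies in no $A_k$. We first show that $(y_n)$ is a basis, with constants independent of $(A_k)$.

The sequence $(t_k)$ is an unconditional basis of $W=Z\oplus\overline{\Span}\{\sigma_k\}$, and
$$\Big\|\sum b_k\sigma_k\Big\|=\|b\|_p\le3C_0\Big\|\sum b_kt_k\Big\|=\frac12\Big\|\sum b_k\kappa t_k\Big\| .$$
Hence $(\sigma_k+\kappa t_k)$ is a basis of $W$ equivalent to $(t_k)$. Let $b_k(c)=N_k^{-1/q}\sum_{n\in A_k}c_n$. The map $\sum c_nv_n\mapsto\sum b_k(c)\sigma_k$ is a contractive projection on $Y$. If $Y_0$ is its kernel, then $L_p(\R^d)=Y_0\oplus W$, and for finitely supported $c$ the corresponding decomposition is
$$\sum c_ny_n=\Big(\sum c_nv_n-\sum b_k(c)\sigma_k\Big)+\sum b_k(c)(\sigma_k+\kappa t_k).$$
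It follows that $(y_n)$ is complete and that
\begin{equation}\label{E:model}
\Big\|\sum c_ny_n\Big\|\asymp\|c\|_p+\Big\|\sum b_k(c)t_k\Big\| .
\end{equation}
Truncating $c$ truncates $(b_k(c))$, except for at most one term, whose modulus is at most $\|c\|_p$. So $(y_n)$ is a basis. By \eqref{E:model} there is $\eta>0$, independent of $(A_k)$, with $\eta\|c\|_p\le\frac12\|\sum c_ny_n\|$.

We now choose the sets $A_k$ recursively. Note that $t_k$ is determined by $A_1,\ldots,A_{k-1}$. Let $D$ be the diameter of $\supp t_k$, and put
$$S_m=\bigcup_{n\ne m}(\lambda_n-\lambda_m+\supp t_k).$$
By uniform discreteness, each point lies in at most $C_k$ of the sets in this union, with $C_k$ independent of $m$. Since the gaps tend to infinity, $S_m$ misses any given bounded set for all large $m$. Also, $S_m\cap S_{m'}$ is bounded if $|\lambda_m-\lambda_{m'}|>D$. Indeed, a common point gives $n,n'$ with
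$$0<|\lambda_n-\lambda_{n'}|\le|\lambda_m-\lambda_{m'}|+D,$$
and there are only finitely many such pairs.

We can therefore select an arbitrarily large set $A_k>A_{k-1}$, one element at a time, so that the $\lambda_m$, $m\in A_k$, are more than $D$ apart and no point lies in three of the sets $S_m$, $m\in A_k$. Let
$$u_k=\kappa N_k^{-1/q}\sum_{m\in A_k}T_{-\lambda_m}t_k .$$
Then $\|u_k\|_p=\kappa N_k^{1/p-1/q}$. As each point lies in at most $2C_k$ of the supports below,
\begin{align*}
\Big\|\sum_nc_nT_{\lambda_n}u_k-\kappa b_k(c)t_k\Big\|&=\kappa N_k^{-1/q}\Big\|\sum_{m\in A_k}\sum_{n\ne m}c_nT_{\lambda_n-\lambda_m}t_k\Big\|\\
&\le2C_k\kappa N_k^{1/p-1/q}\|c\|_p .
\end{align*}
Since $p>2$, we can take $N_k$ so large that $2C_k\kappa N_k^{1/p-1/q}\le2^{-k}\eta$. Then $f=f_0+\sum_ku_k$ belongs to $L_p(\R^d)$, and
$$\Big\|\sum c_n(T_{\lambda_n}f-y_n)\Big\|\le\eta\|c\|_p\le\frac12\Big\|\sum c_ny_n\Big\| .$$
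Thus $(T_{\lambda_n}f)$ is a basis equivalent to $(y_n)$, and its coefficient sequences lie in $\ell_p$ by \eqref{E:model}.
\end{proof}

Theorems~\ref{T:density} and~\ref{T:sparse} together give a characterization for convex sequences.

\begin{cor}
Let $2<p<\infty$ and let $0<\lambda_1<\lambda_2<\cdots$ have nondecreasing gaps. There is an $f$ for which $(T_{\lambda_n}f)$ is a Schauder basis of $L_p(\R)$ with coefficient sequences in $\ell_p$ if and only if $\lambda_n/n\to\infty$.
\end{cor}

\section{Open problems}\label{S6}

The order in Theorem~\ref{T:rate} is produced by the construction, and Theorem~\ref{T:density} restricts both the order and the coefficients. We do not know whether these limitations are needed.

\begin{probs}
Let $(\lambda_n)_{n\in\Z}$ denote a sequence with $\lambda_n=n+o(1)$.
\begin{itemize}
\item[i)] Can every rate allowed by Theorem~\ref{T:rate} be achieved by a basis $(T_{\lambda_n}f)$ of $L_2(\R)$ in the natural order?
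\item[ii)] For $p\ne2$, can $(T_{\lambda_n}f)$ be a basis of $L_p(\R)$ in some order?
\item[iii)] Does Theorem~\ref{T:density} hold without the assumption on the coefficients?
\end{itemize}
\end{probs}

\end{document}
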